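\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{statement}{Theorem}
\newtheorem*{conjecturalstatement}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\title{Rigidity problem for deep diagonal pentagram maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the deep diagonal pentagram map $T_k$, which sends an $n$-gon to the $n$-gon cut out by its successive $k$-diagonals. Schwartz's pentagram rigidity conjecture predicts that for $k\geq 3$ only Poncelet polygons remain convex under all iterates of $T_k$. We show that the conjecture is false whenever $n>3k$, and that for a given $n$ it is false for all but $o(n)$ values of $k$. The counterexamples come from a family of commuting layers on a cylinder, whose exchange resembles the electrical $R$-matrix of Lam and Pylyavskyy.
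\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a convex $n$-gon and let $2\leq k<n/2$. Join every vertex of $P$ to the vertex $k$ steps ahead, and intersect each of these diagonals with the next one. The result is a new $n$-gon $T_k(P)$. The map $T_2$ is the {\it pentagram map} \cite{Sch1}, and it preserves convexity. The {\it deep diagonal maps} $T_k$, $k\geq 3$, do not.

\medskip

A polygon is {\it Poncelet} if it is inscribed in one conic and circumscribed about another. The following theorem collects the results which suggest that these polygons are characterized by their dynamics. Convexity is understood here in the projective sense.

\begin{statement}\
\begin{enumerate}
\item All iterates of a convex Poncelet polygon under $T_k^{\pm1}$ are convex Poncelet polygons (see \cite{Sch2}).
\item A convex polygon with an odd number of vertices which is projectively equivalent to its image under $T_2$, with the symmetric labeling, is Poncelet (see \cite{Iz}).
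\item A centrally symmetric octagon all of whose iterates under $T_3^{\pm 1}$ are convex is Poncelet (see \cite{Sch3} for fourfold symmetry, and \cite{Sch4} in general).
\end{enumerate}
\end{statement}

The last statement is a special case of the {\it pentagram rigidity conjecture} of Schwartz \cite{Sch3,Sch4}.

\begin{conjecturalstatement}
Let $3\leq k<n/2$. If $T_k^t(P)$ is a convex $n$-gon for every $t\in\Z$, then $P$ is Poncelet.
\end{conjecturalstatement}

Our first main result is a construction of counterexamples (Theorem \ref{thm:main}). It applies to every pair $(n,k)$ which satisfies an explicit trigonometric inequality, and we call such pairs {\it admissible}. Our second main result is that most pairs are admissible (Theorem \ref{thm:pairs}). Together they give the following.

\begin{statement}
Let $k\geq 3$ and $n>3k$. Arbitrarily close to the regular $n$-gon there is an $n$-gon $P$, not inscribed in any conic, such that $T_k^t(P)$ is convex for every $t\in\Z$. As $n\to\infty$, the same is true for all but $o(n)$ of the integers $k$ with $3\leq k<n/2$.
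\end{statement}

Assuming that $n$ and $k$ are coprime does not save the conjecture: it fails already for $T_3$ acting on decagons. We do not decide what happens for the pairs which are not admissible, such as $(7,3)$ and $(8,3)$; see Section \ref{ssec:rest}.

\medskip

The layers in our construction have an analogue in the work of Lam and Pylyavskyy on cylindrical electrical networks \cite{LP}. They exchange two layers of such a network by inserting an auxiliary edge, pushing it around the cylinder with a local move, and choosing its weight so that it comes back unchanged. The resulting transformation is the {\it electrical $R$-matrix}. For us a layer is the passage from a polygon to a polygon inscribed in it. The auxiliary edge becomes an auxiliary point on a side, and the local move is a central projection.

We build a family of polygons which admits a whole circle of layers, and on which the $R$-matrix simply exchanges the parameters of two layers. Up to similarity the family is compact, and every layer preserves it. We then adjust the family so that $T_k^{-1}$ is one of its layers. Both the closing up around the cylinder and this adjustment are equations on finitely many parameters, which we solve near the regular polygon. The orbit of $T_k$ is then trapped in a compact set of convex shapes.

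\medskip

The relation between pentagram maps and networks on a cylinder or torus is due to Gekhtman, Shapiro, Tabachnikov and Vainshtein \cite{GSTV}; see also the $Y$-meshes of Glick and Pylyavskyy \cite{GP}. Our family is written in terms of theta functions. It is a genus one case of the algebro-geometric solutions used for the pentagram map by Soloviev \cite{So} and for dimer models by Fock \cite{Fo}. The collinearity in Lemma \ref{lem:line} is the classical three-term theta identity, read geometrically as in Doliwa's Desargues maps \cite{Do}. Elliptic deformations of a circle were used for problems of a similar flavor by Wegner \cite{We} and by Bialy, Bor and Tabachnikov \cite{BBT}. What is new here, to our knowledge, is the real closed solution near the regular polygon and its consequence for rigidity. Apart from standard facts on theta functions and continued fractions, the proofs are self-contained.

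\section{Polygons and layers}

\subsection{Deep diagonal maps}
We identify the plane with $\C$. An {\it $n$-gon} is a sequence $P=(P_j)_{j\in\Z}$ of points with $P_{j+n}=P_j$. It is {\it convex} if $P_1,\ldots,P_n$ are, in this order, the vertices of a convex polygon in $\C$, with no three collinear. Such a polygon is also convex in the projective sense. We write $\sigma$ for the shift, $(\sigma P)_j=P_{j+1}$, and we put $\omega=e^{2\pi i/n}$. The {\it regular} $n$-gon is $(\omega^j)$.

Throughout, $3\leq k<n/2$. The map $T_k$ and its inverse are given by
$$
T_k(P)_j=P_{j-1}P_{j+k-1}\cap P_jP_{j+k},\qquad
T_k^{-1}(Q)_j=Q_jQ_{j+1}\cap Q_{j-k}Q_{j-k+1},
$$
where $XY$ is the line through $X$ and $Y$. Both commute with multiplication by a nonzero complex number.

We say that $P$ is {\it inscribed} in $Q$ if $P_j$ lies on the line $Q_jQ_{j+1}$ for every $j$. It need not lie between $Q_j$ and $Q_{j+1}$.

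\begin{lemma}\label{lem:twice}
Let $P$ and $Q$ be convex $n$-gons. If both $P$ and $\sigma^kP$ are inscribed in $Q$, then $Q=T_k(P)$ and $P=T_k^{-1}(Q)$.
\end{lemma}
\begin{proof}
The line $\ell_j=Q_jQ_{j+1}$ contains the distinct points $P_j$ and $P_{j+k}$, so $\ell_j=P_jP_{j+k}$. Since $Q$ is convex, the lines $\ell_1,\ldots,\ell_n$ are distinct. Thus $Q_j$ is the only common point of $\ell_{j-1}$ and $\ell_j$, and $P_j$ is the only common point of $\ell_j$ and $\ell_{j-k}$.
\end{proof}

\subsection{The $R$-matrix for polygons}\label{ssec:R}
Each vertex of a polygon inscribed in $P$ is an affine combination of two consecutive vertices of $P$. The coefficients are the edge weights of one {\it layer} of a network on a cylinder. We now describe how two successive layers are exchanged.

Let $P$ and $P'$ be $n$-gons, let $\ell_j=P_jP_{j+1}$, and suppose that $P'_j\notin\ell_j\cup\ell_{j+1}$ for all $j$. A polygon $Q$, possibly with vertices at infinity, is {\it between} $P$ and $P'$ if $Q_j\in\ell_j$ and the points $Q_j,P'_j,Q_{j+1}$ are collinear for all $j$. Let $\pi_j:\ell_j\to\ell_{j+1}$ be the projection from $P'_j$.

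\begin{lemma}\label{lem:push}
The map $Q\mapsto Q_0$ is a bijection from the polygons between $P$ and $P'$ to the fixed points of the projective transformation $\pi_{n-1}\circ\cdots\circ\pi_0$ of $\ell_0$.
\end{lemma}
\begin{proof}
The collinearity condition says that $Q_{j+1}=\pi_j(Q_j)$. So $Q$ is obtained by pushing the point $Q_0$ around $P$, and it closes up exactly when $Q_0$ returns to itself.
\end{proof}

When there are exactly two fixed points, the {\it $R$-matrix} replaces one of the two intermediate polygons by the other. This is the counterpart for polygons of the construction in \cite[Section 4]{LP}. In coordinates it is the commutation relation for whirls of \cite{LP1}.

\section{Commuting layers}

\subsection{Theta functions}
For real $\eps$ with $|\eps|<1$, put
\begin{align*}
\theta_1(x)&=\sin x\prod_{m\geq1}(1-2\eps^{2m}\cos 2x+\eps^{4m}),\\
\theta_4(x)&=\prod_{m\geq1}(1-2\eps^{2m-1}\cos 2x+\eps^{4m-2}).
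\end{align*}
These functions are analytic in $(x,\eps)$ and real for real $x$. At $\eps=0$ they equal $\sin x$ and $1$. For $0<\eps<1$ they are constant multiples of the Jacobi theta functions with nome $\eps=e^{i\pi\tau}$, and we have \cite[Chapter 21]{WW}
\begin{equation}\label{E:quasi}
\begin{gathered}
\theta_1(x+\pi)=-\theta_1(x),\qquad \theta_4(x+\pi)=\theta_4(x),\\
\theta_a(x+\pi\tau)=-\eps^{-1}e^{-2ix}\,\theta_a(x)\qquad(a=1,4).
\end{gathered}
\end{equation}
The zeros of $\theta_1$ form the lattice $\pi\Z+\pi\tau\Z$, and $\theta_4$ is positive on $\R$.

For the rest of this section fix $0<\eps<1$, a real number $z\notin\pi\Z$, and a complex number $w$ with $0<|\Im w|<\log(1/\eps)$. For real $v$, and for real $s$ with $z-s\notin\pi\Z$, define
\begin{equation}\label{E:defs}
F(v)=\frac{\theta_4(w+v)}{\theta_4(z+v)},\qquad
\lambda(s)=\frac{\theta_1(w-s)\,\theta_1(z)}{\theta_1(z-s)\,\theta_1(w)}.
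\end{equation}
Then $F$ is $\pi$-periodic, $\lambda(s)\neq0$, and $\lambda(0)=1$.

\begin{lemma}\label{lem:line}
For each fixed $v\in\R$, the points $\lambda(s)F(v+s)$ all lie on one real line in $\C$.
\end{lemma}
\begin{proof}
Let $f_s(x)=\theta_1(x-s)\,\theta_4(x+v+s)$. By \eqref{E:quasi}, every $f=f_s$ is an entire solution of
$$
f(x+\pi)=-f(x),\qquad f(x+\pi\tau)=\eps^{-2}e^{-4ix-2iv}f(x).
$$
The first equation gives $f(x)=\sum_{m\text{ odd}}c_me^{imx}$, and the second gives $c_{m+4}=\eps^{m+2}e^{2iv}c_m$. Hence the solutions form a complex vector space of dimension at most two. The functions $f_s$ are real on $\R$, so their real span also has dimension at most two.

It follows that the vectors
$$
\bigl(f_s(z)/\theta_1(z),\ f_s(w)/\theta_1(w)\bigr)\in\R\times\C
$$
lie in a real plane through the origin. The ratios of their second to their first coordinates are therefore collinear. These ratios are the points $\lambda(s)F(v+s)$.
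\end{proof}

\subsection{A family of polygons}
Fix an integer $q$, put $\delta=\pi q/n$, and assume $z-\delta\notin\pi\Z$. For $v\in\R$ define
$$
\Pi(v)=\bigl(\omega^jF(v+j\delta)\bigr)_{j\in\Z}.
$$
This is an $n$-gon, because $n\delta\in\pi\Z$. We consider the polygons $c\,\Pi(v)$ with $c\in\C^*$ and $v\in\R$, each recorded together with its label $(c,v)$. Define
$$
L_s:\ c\,\Pi(v)\longmapsto c\,\lambda(s)\,\Pi(v+s).
$$
The maps $L_s$ commute with each other. The next statement says that they are layers, provided that one closing condition holds.

\begin{prop}\label{prop:layers}
Suppose that every $\Pi(v)$ is convex, and that
\begin{equation}\label{E:one}
\lambda(\delta)=\omega.
\end{equation}
Then $L_\delta=\sigma$, and $L_sP$ is inscribed in $P$ for every $P=c\,\Pi(v)$ and every real $s$ with $z-s\notin\pi\Z$.
\end{prop}
\begin{proof}
We have $\Pi(v)_{j+1}=\omega\,\Pi(v+\delta)_j$, which gives the first claim. Apply Lemma \ref{lem:line} with $v+j\delta$ in place of $v$, and multiply by $c\,\omega^j$. We find that the points $(L_sP)_j$ lie on one line as $s$ varies. The values $s=0$ and $s=\delta$ give the distinct points $P_j$ and $P_{j+1}$.
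\end{proof}

\begin{remark}
Both $L_sP$ and $L_{s'}P$ are between $P$ and $L_sL_{s'}P$. So wherever the $R$-matrix of Section \ref{ssec:R} is defined and these two polygons differ, it exchanges $s$ and $s'$. In the language of Lemma \ref{lem:push}, the point with parameter $s$ on one side of $P$ is pushed to the point with the same parameter on the next side. Thus it returns unchanged after one revolution, whatever the value of $s$.
\end{remark}

\begin{prop}\label{prop:orbit}
In the setting of Proposition \ref{prop:layers}, suppose that a real number $s$, with $z-s$ and $z-s-k\delta$ not in $\pi\Z$, satisfies
\begin{equation}\label{E:two}
\lambda(s+k\delta)=\omega^k\lambda(s).
\end{equation}
Then for all $v\in\R$ and $t\in\Z$ we have
$$
T_k^t\bigl(\Pi(v)\bigr)=\lambda(s)^{-t}\,\Pi(v-ts).
$$
\end{prop}
\begin{proof}
Equation \eqref{E:two} says that $L_{s+k\delta}=\sigma^kL_s$. Let $Q=c\,\Pi(v)$ and $P=L_sQ$. By Proposition \ref{prop:layers}, both $P$ and $\sigma^kP=L_{s+k\delta}Q$ are inscribed in $Q$. By Lemma \ref{lem:twice} we have $T_k^{-1}(Q)=L_sQ$ and $T_k(L_sQ)=Q$. Since $L_s$ is a bijection on labels, we may iterate in both directions.
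\end{proof}

\section{Closing up}

It remains to solve \eqref{E:one} and \eqref{E:two}. These are two complex equations for the unknowns $(s,z,w)\in\R\times\R\times\C$.

\subsection{Admissible pairs}
With $\delta=\pi q/n$ as before, define
\begin{equation}\label{E:h}
\alpha=\frac{\sin\bigl((k+1)\pi/n\bigr)}{\sin\bigl((k-1)\pi/n\bigr)},\qquad
h(q)=\frac{\alpha^2\cos\bigl((k-1)\delta\bigr)-\cos\bigl((k+1)\delta\bigr)}{\alpha^2-1}.
\end{equation}
We have $\alpha>1$ because $k<n/2$. The definition of $\alpha$ can be rewritten as $\omega^{k+1}-1=\alpha(\omega^k-\omega)$, that is,
\begin{equation}\label{E:alpha}
\omega^k(\omega-\alpha)=1-\alpha\omega.
\end{equation}

We call $q$ an {\it admissible mode} for $(n,k)$ if
$$
3\leq q<n/2,\qquad n\nmid kq,\qquad |h(q)|<1.
$$
The pair $(n,k)$ is {\it admissible} if it has an admissible mode.

\begin{example}
Let $(n,k,q)=(10,3,3)$. Then $\alpha$ is the golden ratio, $\cos(3\pi/5)=-1/(2\alpha)$ and $\cos(6\pi/5)=-\alpha/2$. Hence $h(3)=0$, and the mode $3$ is admissible.
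\end{example}

\subsection{Solution of the closing equations}
Formula \eqref{E:defs} for $\lambda$ also makes sense at $\eps=0$, and we begin with this case.

\begin{lemma}\label{lem:zero}
Let $q$ be an admissible mode, and let $\eps=0$. Then \eqref{E:one} and \eqref{E:two} have a solution $(s,z,w)$ such that
\begin{enumerate}
\item $w\notin\R$, and none of $z$, $z-\delta$, $z-s$, $z-s-k\delta$ lies in $\pi\Z$;
\item the real derivative of the map
$$
\Phi:(s,z,w)\longmapsto\bigl(\lambda(\delta)-\omega,\ \lambda(s+k\delta)-\omega^k\lambda(s)\bigr)\in\C^2
$$
is invertible at this solution.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the function
$$
\xi(x)=\frac{\sin(x-\delta)}{\sin x}=\cos\delta-\sin\delta\cot x.
$$
It maps $\R\setminus\pi\Z$ onto $\R$, and $\C\setminus\pi\Z$ onto $\C\setminus\{e^{i\delta},e^{-i\delta}\}$. Its derivative $\sin\delta/\sin^2x$ never vanishes, and
\begin{equation}\label{E:xi}
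\frac{\xi'}{\xi}=\frac{\xi+\xi^{-1}-2\cos\delta}{\sin\delta}.
\end{equation}
At $\eps=0$ and for $x\notin\pi\Z$ we have
\begin{equation}\label{E:lam}
\lambda(x)=\frac{\cot x-\cot w}{\cot x-\cot z}=\frac{\xi(w)-\xi(x)}{\xi(z)-\xi(x)}.
\end{equation}

{\it The choice of $s$.} The product formulas for sines give
\begin{align*}
E(x)&:=\sin(x-\delta)\sin(x+k\delta)-\alpha^2\sin x\,\sin\bigl(x+(k-1)\delta\bigr)\\
&\phantom{:}=\tfrac12(\alpha^2-1)\Bigl(\cos\bigl(2x+(k-1)\delta\bigr)-h(q)\Bigr).
\end{align*}
Since $|h(q)|<1$, the function $E$ has a simple real zero $s$.

None of the four sines in the definition of $E$ vanishes at $s$. Otherwise both products would vanish. Then one of $s-\delta$, $s+k\delta$ and one of $s$, $s+(k-1)\delta$ would lie in $\pi\Z$. This would put $\delta$ or $k\delta$ in $\pi\Z$, contrary to admissibility.

Dividing $E(x)$ by $\sin x\sin(x+k\delta)$, we see that $\xi(x)-\alpha^2\xi(x+k\delta)$ has a simple zero at $s$, where both terms are finite and nonzero. So the function $g(x)=\xi(x)/\xi(x+k\delta)$ satisfies $g(s)=\alpha^2$ and $g'(s)\neq0$. Define the nonzero real number $\rho$ by
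$$
\xi(s)=\alpha\rho,\qquad \xi(s+k\delta)=\rho/\alpha.
$$
By \eqref{E:xi},
$$
0\neq\frac{g'(s)}{g(s)}=\frac{(\alpha-\alpha^{-1})(\rho-\rho^{-1})}{\sin\delta},
$$
and therefore $|\rho|\neq1$.

{\it The choice of $z$ and $w$.} Choose a real $z$ with $\xi(z)=\rho$, and a complex $w$ with $\xi(w)=\omega\rho$. The latter is possible since $|\omega\rho|\neq1$, and $w$ is not real since $\omega\rho$ is not. The value $\xi(z)$ differs from $\xi(\delta)=0$, from $\xi(s)$ and from $\xi(s+k\delta)$. This proves (1).

Near the chosen point, consider
$$
A=\frac{\xi(s)}{\xi(z)}\in\R,\qquad B=\frac{\xi(s+k\delta)}{\xi(z)}\in\R,\qquad W=\frac{\xi(w)}{\xi(z)}\in\C
$$
as functions of $(s,z,w)$. They are local coordinates, because $A/B=g(s)$ and the derivatives $g'(s)$, $\xi'(z)$, $\xi'(w)$ are nonzero. By \eqref{E:lam},
$$
\Phi=\left(W-\omega,\ \frac{W-B}{1-B}-\omega^k\,\frac{W-A}{1-A}\right).
$$
The chosen point is $(A,B,W)=(\alpha,\alpha^{-1},\omega)$, and $\Phi$ vanishes there by \eqref{E:alpha}.

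A tangent vector in the kernel of $d\Phi$ has $dW=0$ and
$$
(\omega-1)\left(\frac{dB}{(1-B)^2}-\omega^k\,\frac{dA}{(1-A)^2}\right)=0.
$$
Here $A,B,dA,dB$ are real, while $\omega^k$ is not real because $0<k<n/2$. So $dA=dB=0$, which proves (2).
\end{proof}

\begin{prop}\label{prop:solve}
Let $q$ be an admissible mode. For $\eps$ near $0$, equations \eqref{E:one} and \eqref{E:two} have a solution $(s,z,w)\in\R\times\R\times\C$ which depends analytically on $\eps$ and satisfies condition (1) of Lemma \ref{lem:zero}.
\end{prop}
\begin{proof}
By Lemma \ref{lem:zero}(1), the map $\Phi$ is real analytic in $(s,z,w,\eps)$ near the solution at $\eps=0$. By Lemma \ref{lem:zero}(2) the implicit function theorem applies. Condition (1) is open.
\end{proof}

\section{The rigidity problem}

\subsection{Counterexamples for admissible pairs}

\begin{theorem}\label{thm:main}
Let $q$ be an admissible mode for $(n,k)$. For all sufficiently small $\eps>0$, the polygons $\Pi(v)$ with the parameters of Proposition \ref{prop:solve} have the following properties.
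\begin{enumerate}
\item Every $\Pi(v)$ is convex, and $\Pi(v)$ tends to the regular $n$-gon as $\eps\to0$, uniformly in $v$.
\item For every $t\in\Z$, the polygon $T_k^t(\Pi(v))$ is similar to $\Pi(v-ts)$. In particular it is convex.
\item No $\Pi(v)$ is inscribed in a conic. In particular no $\Pi(v)$ is Poncelet.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $z_0,w_0$ be the values of $z,w$ at $\eps=0$. For small $\eps>0$ we have $0<|\Im w|<\log(1/\eps)$, so the results of Section 3 are available. Since $\theta_4(x)=1-2\eps\cos2x+O(\eps^2)$ uniformly on horizontal strips,
\begin{equation}\label{E:F}
F(v)=1-2\eps\bigl(\cos2(w_0+v)-\cos2(z_0+v)\bigr)+O(\eps^2),
\end{equation}
uniformly in $v\in\R$. Convexity is an open condition, so (1) follows. Then (2) is Proposition \ref{prop:orbit}.

For (3), put
$$
\gamma=\cosh(2\Im w_0)\,e^{2i\Re w_0}-e^{2iz_0}.
$$
We have $\gamma\neq0$, because $\Im w_0\neq0$ and $z_0$ is real. By \eqref{E:F},
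$$
|F(v)|^2=1-4\eps\Re(\gamma e^{2iv})+O(\eps^2).
$$
Write $\zeta_j=\Pi(v)_j$, and note that $e^{2i\delta}=\omega^q$. As $\eps\to0$, the six $n$-periodic sequences
\begin{equation}\label{E:six}
1,\quad \zeta_j,\quad \bar\zeta_j,\quad \zeta_j^2,\quad \bar\zeta_j^{\,2},\quad \eps^{-1}(|\zeta_j|^2-1)
\end{equation}
converge, uniformly in $v$, to
$$
1,\quad \omega^j,\quad \omega^{-j},\quad \omega^{2j},\quad \omega^{-2j},\quad
-2\bigl(\gamma e^{2iv}\omega^{qj}+\bar\gamma e^{-2iv}\omega^{-qj}\bigr).
$$
Since $3\leq q<n/2$, the residues $0,\pm1,\pm2,\pm q$ are distinct modulo $n$. So the limiting sequences are linearly independent for every $v$. The parameter $v$ ranges over the compact set $\R/\pi\Z$, and hence the sequences \eqref{E:six} are linearly independent for all $v$ once $\eps$ is small. They are the values at the vertices of a basis of the polynomials of degree at most two in $\Re\zeta$ and $\Im\zeta$. Thus no nonzero polynomial of degree at most two vanishes at all the vertices.
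\end{proof}

\begin{remark}
The examples satisfy a porism for a curve which is not a conic. The closed analytic curve $\Gamma(\phi)=e^{i\phi}F(q\phi/2)$ is invariant under rotation by $2\pi/q$. The polygon with vertices $\Gamma(\phi+2\pi j/n)$ is $e^{i\phi}\Pi(q\phi/2)$. By Proposition \ref{prop:orbit}, as $\phi$ varies, the images of these polygons under $T_k$ all have their vertices on one fixed similar copy of $\Gamma$.
\end{remark}

\subsection{Most pairs are admissible}
We need two standard facts about the continued fraction $x=[0;a_1,a_2,\ldots]$ of an irrational number (see \cite{IK}). First, the convergents $p_i/q_i$ with $i$ odd satisfy
$$
0<p_i-q_ix<\frac{1}{a_{i+1}q_i}.
$$
Second, the sequence $a_2,a_4,a_6,\ldots$ is unbounded for almost every $x$. This holds because the Gauss map is mixing, so that its square is ergodic.

\begin{theorem}\label{thm:pairs}\
\begin{enumerate}
\item If $n>3k$, then $3$ is an admissible mode for $(n,k)$.
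\item As $n\to\infty$, the number of $k$ with $3\leq k<n/2$ for which $(n,k)$ is not admissible is $o(n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $a=\pi k/n$ and $b=\pi/n$, so that $\alpha=\sin(a+b)/\sin(a-b)$.

We prove (1). Clearly $3<n/2$ and $n\nmid3k$. From \eqref{E:h},
\begin{align*}
\tfrac12(\alpha^2-1)\bigl(1-h(3)\bigr)&=\alpha^2\sin^2\tfrac32(a-b)-\sin^2\tfrac32(a+b),\\
\tfrac12(\alpha^2-1)\bigl(1+h(3)\bigr)&=\alpha^2\cos^2\tfrac32(a-b)-\cos^2\tfrac32(a+b).
\end{align*}
We have $0<b<a<\pi/3$. The function $\sin(3x/2)/\sin x$ is positive and strictly decreasing on $(0,2\pi/3)$, because $y\cot y$ is strictly decreasing on $(0,\pi)$. Comparing its values at $a-b$ and $a+b$ shows that the first expression is positive. Since $3a/2$ and $3b/2$ lie in $(0,\pi/2)$, we have $|\cos\frac32(a+b)|<\cos\frac32(a-b)$. So the second expression is positive too, and $|h(3)|<1$.

We prove (2). With $K=\tan a/\tan b$ we have $\alpha=(K+1)/(K-1)$, and hence
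\begin{equation}\label{E:hK}
h(q)=\cos qa\,\cos qb+\tfrac12(K+K^{-1})\sin qa\,\sin qb.
\end{equation}
For fixed $q$ it follows that $h(q)-H_q(k/n)\to0$ as $n\to\infty$, where
$$
H_q(x)=\cos\pi qx+\tfrac q2\tan\pi x\,\sin\pi qx.
$$
The convergence is uniform for $k/n$ in a compact subset of $(0,1/2)$. Let $U_q$ be the open set of those $x\in(0,1/2)$ with $qx\notin\Z$ and $|H_q(x)|<1$. Let $U=\bigcup_{q\geq3}U_q$.

We claim that $U$ has full measure in $(0,1/2)$. Suppose that $qx=p-\eta$ with $p\in\Z$ and $0<\eta\leq1/2$. Then
$$
(-1)^pH_q(x)=\cos\pi\eta-\tfrac q2\tan\pi x\,\sin\pi\eta<1.
$$
This number exceeds $-1$ exactly when $q\tan(\pi x)\tan(\pi\eta/2)<2$. Since $\tan(\pi\eta/2)\leq2\eta$, we conclude that $x\in U_q$ whenever $q\eta\tan\pi x<1$. For almost every $x$ there is an odd $i$ with $q_i\geq3$ and $a_{i+1}>\tan\pi x$. Taking $q=q_i$ and $p=p_i$ proves the claim.

Given $\kappa>0$, choose finitely many disjoint closed intervals of total length greater than $1/2-\kappa$, each contained in a single $U_q$. For large $n$, the pair $(n,k)$ is admissible whenever $k/n$ lies in one of these intervals. This leaves at most $(\kappa+o(1))n$ values of $k$.
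\end{proof}

Theorems \ref{thm:main} and \ref{thm:pairs} together prove the theorem announced in the introduction.

\begin{example}
A pair with $n<3k$ can be admissible. For $(n,k)=(13,5)$ we have $h(5)\approx-0.86$.
\end{example}

\subsection{Conjectural answer for the remaining pairs}\label{ssec:rest}
Our construction says nothing about pairs without an admissible mode. Among them are $(7,3)$, $(8,3)$ and $(9,4)$, so there is no conflict with the theorem of Schwartz on octagons.

The number $h(q)$ has a dynamical meaning, which we did not use above. Linearize $T_k$ at the regular polygon, labeling the new vertices symmetrically. On perturbations of frequency $q$ the linearization is a $2\times2$ matrix of determinant $1$, and its trace is twice the right hand side of \eqref{E:hK}. So the admissible modes are elliptic directions, and Theorem \ref{thm:main} shows that they are tangent to invariant circles of convex shapes. This suggests a corrected form of the rigidity conjecture, which we have not proved.

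\begin{conjecture}
Suppose that $|h(q)|>1$ for all integers $q$ with $3\leq q\leq n/2$. If $T_k^t(P)$ is a convex $n$-gon for every $t\in\Z$, then $P$ is Poncelet.
\end{conjecture}

\end{document}
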